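# Steiner's count is asymptotically correct: characteristic numbers of plane curves of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steiner claimed that $6^5$ conics are tangent to five general conics; the true number is $3264$. We show that his method becomes correct as the degree grows. The number of smooth plane curves of degree $d$ tangent to $d(d+3)/2$ general curves of degree $d$ is $(3d(d-1))^{d(d+3)/2}(1-e^{-\Theta(d)})$. We also find the asymptotics of all but $O(d\log d)$ of the roughly $d^2/2$ characteristic numbers of smooth plane curves of degree $d$, and we determine every one of them up to a factor $e^{O(d)}$. The main geometric input is an inequality satisfied by every limit of dual curves.

## 1. Introduction

We work over $\mathbb C$. Fix $d\ge 2$ and put
$$N=d(d+3)/2,\qquad \delta=2d-2 .$$
For $a+b=N$, the *characteristic number* $T_d(a,b)$ is the number of smooth plane curves of degree $d$ that pass through $a$ general points and are tangent to $b$ general lines. Let $S_{d,q}$ be the number of smooth curves of degree $d$ tangent to $N$ general curves of degree $q$.

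The curves tangent to a smooth curve of degree $q$ form a hypersurface of degree $q(q+2d-3)$ in $\mathbb P^N$. Bézout's theorem therefore suggests the values
$$\delta^b\ \text{ for }T_d(a,b),\qquad \big(q(q+2d-3)\big)^N\ \text{ for }S_{d,q}.$$
This is the count of Steiner and Bischoff; see [K1]. It fails because every nonreduced curve lies on all these hypersurfaces. Finding the characteristic numbers of curves of higher degree is a long-standing part of Hilbert's fifteenth problem [FKM, p. 193].

### Previous results

All the characteristic numbers are known only for $d\le4$.

- For conics they are classical, and give Chasles's number $S_{2,2}=3264$.
- For cubics they were found by Maillard and Zeuthen, and proved by Aluffi [A1] and Kleiman–Speiser [KS].
- For quartics they were found by Zeuthen [Z], proved in part by Aluffi [A2] and van Gastel [vG], and proved in full by Vakil [V].

For arbitrary $d$, the nonreduced curves have codimension $2d-1$, so $T_d(a,b)=\delta^b$ for $b\le 2d-2$. Aluffi [A2] computed the next two numbers, and van Gastel [vG] studied the first corrections by excess intersection theory. To my knowledge, neither a formula nor an asymptotic formula was known beyond $b=2d+O(1)$, although $b$ ranges up to about $d^2/2$.

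The obstacle is the complexity of the limits of dual curves when smooth curves degenerate to a nonreduced one. Esteves's formula for limits of Cartier divisors [E] was designed for limits of ramification points. Esteves, Medeiros and Sousa [EMS] used it to compute limits of dual curves in Zeuthen families of every kind, and they name the computation of new characteristic numbers as the natural next goal.

### Results

The letters $c,C$ denote positive absolute constants, which may change from one statement to the next. They are effective, but I have not tried to optimize them.

**Theorem 1.** *For all $d\ge2$ and $q\ge1$,*
$$1-Cd\,e^{-c\min(d,q)}\ \le\ \frac{S_{d,q}}{\big(q(q+2d-3)\big)^N}\ \le\ 1 .$$
*Moreover, $S_{d,d}=(3d(d-1))^N\,(1-e^{-\Theta(d)})$ as $d\to\infty$.*

**Theorem 2.** *Let $d\ge 2$ and $a+b=N$.*

*(a) $\ 1-Cd\,e^{-ca/d}\le T_d(a,b)/(2d-2)^b\le 1$.*

*(b) $\ T_d(a,b)\ge e^{-Cb/d}\,(2d-2)^b$.*

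*(c) Fix $\varepsilon>0$. If $\varepsilon N\le b\le(1-\varepsilon)N$, then $T_d(a,b)=(2d-2)^b(1-e^{-\Theta(d)})$ as $d\to\infty$, with implied constants depending only on $\varepsilon$.*

Thus $T_d(a,b)\sim(2d-2)^b$ once $a$ exceeds a suitable constant times $d\log d$, and $T_d(a,b)^{1/b}=2d-O(1)$ for every $b\ge1$.

I do not obtain exact values, and for small $a$ I prove only (b). In particular, it remains open whether $T_d(0,N)/\delta^N\to1$. For $d=2,3,4$ this ratio is about $0.03$, $0.13$, $0.29$.

The main estimate applies to any family of curves of small codimension. Let $X_d\to\mathbb P^N$ be the variety of complete curves, and let $\mu,\nu$ be the point class and the tangency class on it (§2).

**Theorem 3.** *Let $d\ge65$. Let $V\subseteq\mathbb P^N$ be an irreducible subvariety of dimension $n\ge N-\delta/160$ whose general member is reduced, and let $\widetilde V\subseteq X_d$ be its strict transform. For $0\le s\le1$ put*
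$$P(s)=\frac{\big((1-s)\nu+s\delta\mu\big)^n\cdot\widetilde V}{\delta^n\deg V}.$$
*Then*
$$(1-e^{-cds})^{Cd}\le P(s)\le1 .$$
*Moreover, for $a+b=n$,*
$$1-Cd\,e^{-ca/d}\le \frac{\mu^a\nu^b\cdot\widetilde V}{\delta^b\deg V}\le 1 .$$

### Method

We do not classify limits of dual curves. We prove one inequality that holds for all of them (Proposition 6). It implies that a family of nonreduced curves accounts for markedly fewer tangency conditions than the family of all curves (Lemma 7).

We then trade point conditions for tangency conditions. As in the Stückrad–Vogel algorithm, what is lost is supported on more degenerate curves, and there we repeat the process. It can be repeated only $O(d)$ times (Lemma 8). A differential inequality (Proposition 9) turns these two facts into exponential decay.

## 2. Preliminaries

### Complete curves

Put $N(h)=h(h+3)/2$. For a plane curve $F$ of degree $h\ge2$, the discriminant of the restriction of $F$ to a variable line is a form $\Delta(F)$ of degree $h(h-1)$ on the dual plane. Its coefficients have degree $2h-2$ in those of $F$. They all vanish exactly when $F$ is nonreduced.

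Let $X_h$ be the closure of the graph of $F\mapsto\Delta(F)$. Its points $(F,\Phi)$ are the *complete curves*. Let $\mu$ and $\nu$ be the hyperplane classes of the two factors. Both are base point free, and
$$(2h-2)\mu=\nu+E,\tag{1}$$
where $E$ is an effective Cartier divisor supported on the locus where $F$ is nonreduced. By the contact theorem [FKM], on $X_d$ we have
$$T_d(a,b)=\mu^a\nu^b,\qquad S_{d,q}=\big(q(q-1)\mu+q\nu\big)^N.\tag{2}$$

For a reduced curve $R$, let $R^\vee$ be the sum of the duals of its nonlinear components. For a point $p$, let $p^\vee$ be the dual line.

Every complete curve $(F,\Phi)$ is a limit of pairs $(F_t,F_t^\vee)$ with $F_t$ smooth. Write $F=\sum k_iG_i$ with the $G_i$ distinct and integral. The conormal curves of the $F_t$ converge to a sum of conormal curves of the $G_i$ and of points [K2]. Hence
$$\Phi=\sum_i k_iG_i^\vee+\sum_p v_p\,p^\vee .\tag{3}$$
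Here $v_p\ge0$ counts, with multiplicity, the ramification points of a general projection $F_t\to\mathbb P^1$ that converge to $p$.

For a reduced curve $R$ this becomes Plücker's formula
$$\Delta(R)=R^\vee+\sum_{p\in\operatorname{Sing}R}c_p(R)\,p^\vee,\tag{4}$$
where $c_p(R)$ is the intersection number at $p$ of $R$ with a general polar. At a point of multiplicity $\ell$ we have $c_p\ge \ell(\ell-1)$. At a double point $y^2=x^j$ we have $c_p=j$.

### Two lemmas

The first lemma is a standard consequence of the deformation theory of maps.

**Lemma 4.** *An irreducible subvariety of $\mathbb P^{N(h)}$ whose general member $R$ is reduced has dimension at most $N(h)-\frac12\sum_pc_p(R)$.*

*Proof.* Put $h^*=\deg R^\vee$. By (4), the bound equals $2h+h^*/2$. This is additive over the components of $R$, so we may assume $R$ is integral, of geometric genus $g$.

By a result of Arbarello and Cornalba ([AC]; see [DS, §2]), the dimension is at most $h^0(\mathcal N)$. Here $\mathcal N$ is the normal sheaf, modulo torsion, of the map from the normalization of $R$ to $\mathbb P^2$. Let $\rho\ge0$ be the degree of the ramification divisor of this map. Then
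$$h^*=2h+2g-2-\rho,\qquad \deg\mathcal N=3h+2g-2-\rho=h+h^*.$$
If $\mathcal N$ is special, Clifford's theorem gives $h^0(\mathcal N)\le1+(h+h^*)/2\le 2h+h^*/2$. Otherwise $h^0(\mathcal N)=h+h^*+1-g\le2h+h^*/2$, because $g-1\ge h^*/2-h$. ∎

Divisor classes have real coefficients, and $\Lambda\succeq\alpha$ means that $\Lambda-\alpha$ is nef. On an integral projective variety $W$ of dimension $w$ we write
$$\int_We^\Lambda=\frac{\Lambda^w}{w!},\qquad\int_W\alpha\,e^\Lambda=\frac{\alpha\,\Lambda^{w-1}}{(w-1)!}.$$
The second integral is $0$ if $w=0$.

**Lemma 5.** *Suppose $\Lambda\succeq\alpha\succeq0$, and $\alpha$ is pulled back from a variety of dimension at most $r$. Then $\int_W\alpha\,e^\Lambda\le r\int_We^\Lambda$.*

*Proof.* The numbers $I_j=\int_W\frac{\alpha^j}{j!}e^{\Lambda-\alpha}$ are nonnegative and vanish for $j>r$. The two integrals are $\sum jI_j$ and $\sum I_j$. ∎

We also use the Khovanskii–Teissier inequalities [L, §1.6]. For nef classes $\alpha,\beta$, the sequence $\alpha^j\beta^{w-j}$ is log-concave, and so is the function $((1-s)\beta+s\alpha)^w$ on $[0,1]$.

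## 3. An inequality for all limits of dual curves

The numbers $v_p$ in (3) depend on the degeneration, and can be smaller than $c_p(F_{\rm red})$. The following lower bound holds for every degeneration.

**Proposition 6.** *Let $(F,\Phi)$ be a complete curve, let $R\le F$ be a reduced curve, and let $p$ be a singular point of $R$. Put*
$$w_p=\frac{4c_p(R)}{4+c_p(R)}.$$
*Then $v_p\ge w_p$. If $2R\le F$, then $v_p\ge\frac54w_p$.*

*Proof.* Write $v=v_p$ and $\ell=\operatorname{mult}_pF$. Choose smooth curves $F_t$ with $(F_t,F_t^\vee)\to(F,\Phi)$, and general affine coordinates $(x,y)$ centred at $p$. Choose a small bidisc $U\times U'$ in which $F$ is finite of degree $\ell$ over $U$, and $F_{\rm red}$ is unramified over $\overline U\setminus\{0\}$.

For small $t\ne0$, the part of $F_t$ in the bidisc is a smooth $\ell$-sheeted cover of $U$. It has $v$ ramification points, counted with multiplicity, and all of them are close to $p$.

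**Case 1: $F_{\rm red}$ has multiplicity $2$ at $p$.** Then $R=F_{\rm red}$ near $p$. Put $j=c_p(R)\geq 2$. We prove
$$v\ge j/2+1,\tag{5}$$
a local analogue of Davenport's bound for $\deg(f^3-g^2)$. This suffices, because $(j+2)(j+4)\ge10j$ gives $j/2+1\ge 5j/(4+j)$.

If $\ell=2$, then $F$ is reduced at $p$, so $v=j$ and (5) holds. Assume $\ell\ge3$. We use the fractional Dehn twist coefficient $\omega$ on the braid group $B_\ell$ ([M]; see also [FH, §2]). It has the following properties.

- It is conjugation invariant, and $\omega(\beta^i)=i\,\omega(\beta)$.
- $|\omega(\beta\beta')-\omega(\beta)-\omega(\beta')|\le1$.
- Multiplication by the full twist increases $\omega$ by $1$.
- It vanishes on the subgroups $B_i\times B_{\ell-i}$ with $0<i<\ell$, whose elements fix an essential arc.

Let $\beta$ be the braid traced by $F_t$ over $\partial U$. As $x$ goes twice around $\partial U$, the two sheets of $F_{\rm red}$ make $j$ full turns around each other. The strands of $\beta$ stay in two small clusters around these sheets. So, up to conjugacy, $\beta^2$ is the product of $j$ full twists and an element of some $B_i\times B_{\ell-i}$. Hence $\omega(\beta)=j/2$.

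On the other hand, $\beta$ is a product of $v$ conjugates of the standard generator $\sigma_1$. In particular $v\ge1$. Since $\ell\ge3$, we have $\omega(\sigma_1)=0$. Hence $\omega(\beta)\le v-1$, which proves (5).

**Case 2: $F_{\rm red}$ has multiplicity at least $3$ at $p$.** Since $w_p<4$, it suffices to prove the following:

> If $v\le4$, then $v=4$, and $F$ has only one multiple branch at $p$, which is smooth.

Indeed, the last condition rules out $2R\le F$.

Pass to a sequence $t\to0$ along which the connected components of the local curve $F_t$ converge to cycles $Z_1,Z_2,\dots$, whose sum is $F$. Let $\ell_i$ be the multiplicity of $Z_i$ at $p$, and $r_i$ the number of its distinct branches. Let $v_i$ be the ramification of the corresponding component, so that $v=\sum v_i$. We use three facts.

1. We have $v_i\ge \ell_i+r_i-2$. Indeed, the component is connected, has Euler characteristic $\ell_i-v_i$, and has at least $r_i$ boundary circles.
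2. If $Z_i$ is reduced, then $v_i=c_p(Z_i)$, by continuity of the discriminant.
3. Any two of the $Z_i$ share a branch. Indeed, the components are disjoint, so the resultant of their Weierstrass polynomials has no zero in $U$. Its limit vanishes at $0$, and hence identically, by Hurwitz's theorem.

Call $Z_i$ *singular* if its support is singular. By (3) in this list, a nonsingular $Z_i$ is supported on a smooth branch common to all the cycles. So singular cycles exist, and their supports cover $F_{\rm red}$.

A nonreduced singular cycle has either $r_i=1$ and $\ell_i\ge4$, or $r_i\ge2$ and $\ell_i\ge3$. In both cases $v_i\ge3$. Thus every singular cycle has $v_i\ge2$, with equality only for a reduced node. If $v\le4$, there are two possibilities.

*There are two singular cycles.* Both are reduced nodes, and $v=4$. Since $F_{\rm red}$ has multiplicity at least $3$, they share exactly one branch $G$. All other cycles are supported on $G$, so $G$ is the only multiple branch.

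*There is one singular cycle $Z_1$.* Its support has multiplicity at least $3$. It is not reduced, since otherwise $v_1\ge6$. So $\ell_1\ge4$, while the first fact gives $\ell_1+r_1\le6$. If $r_1=1$, then $\ell_1\ge6$, which is impossible. Hence $r_1=2$, $\ell_1=4$ and $v=4$. This forces $Z_1=2G+G'$, with $G$ smooth and $G'$ a branch of multiplicity $2$. All other cycles are supported on $G$, so again $G$ is the only multiple branch. ∎

## 4. Families of degenerate curves

In §§4–5 we fix $d\ge65$ and an integer $n$ with $N-\delta/160\le n\le N$.

A *family* is an integral projective variety $W$ of dimension at most $n$, together with a morphism to $X_d$. The morphism need not be generically finite. We write $\mu,\nu$ also for their pullbacks to $W$.

At a general point of $W$, write the plane curve as
$$F=\sum_{k\ge1}kH_k,$$
where the $H_k$ are reduced, possibly empty, and pairwise without common components. Put $h_k=\deg H_k$ and
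$$m(W)=d-\deg F_{\rm red}=\sum_k(k-1)h_k .$$
Call the index $k$ *large* if $h_k\ge65$, and *small* otherwise.

Replacing $W$ by a generically finite cover multiplies all integrals by the degree of the cover, and does not affect nefness. After such a replacement, the curves $H_k$, the curves $H_k^\vee$, and each singular point $p$ of each $H_k$ are given by morphisms from $W$ to projective spaces. We then call $W$ *prepared*. Let $\mu_k$, $\gamma_k$ and $\xi_p$ be the corresponding pullbacks of hyperplane classes. They are nef, and $\mu=\sum k\mu_k$.

For large $k$, formula (4) gives a morphism $W\to X_{h_k}$. Let $\nu_k$ and $E_k$ be the pullbacks of $\nu$ and $E$. The divisor $E_k$ is effective, because $H_k$ is reduced at a general point of $W$. We have
$$(2h_k-2)\mu_k=\nu_k+E_k,\qquad \nu_k=\gamma_k+\sum_{p\in\operatorname{Sing}H_k}c_p(H_k)\,\xi_p.\tag{6}$$
For small $k$, let $A_k$ be the pullback of a hyperplane of $\mathbb P^{N(h_k)}$ not containing the image of $W$. It is zero if $H_k$ is constant. Put
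$$\alpha=\delta\sum_{k\text{ large}}\frac{k\,\nu_k}{2h_k-2},\qquad D=\delta\sum_{k\text{ large}}\frac{k\,E_k}{2h_k-2}+\delta\sum_{k\text{ small}}kA_k .$$
Then $\alpha$ is nef, $D$ is effective, and
$$\delta\mu=\alpha+D.\tag{7}$$

### Admissible classes

A *tangency class* on $W$ is the pullback of $\nu$ under a morphism $W\to X_h$, with $2\le h\le d$, whose plane curve contains $H_1$ at a general point of $W$. For example, $\nu$ is a tangency class. If $h_1\geq 65$, so is $\nu_1$.

For $0\le s\le\frac1{10}$, a class $\Lambda$ on $W$ is *$s$-admissible* if
$$\Lambda\succeq\tfrac9{10}\nu+\big(\tfrac1{10}-s\big)\beta+s\delta\mu,\tag{8}$$
where $\beta$ is a convex combination of tangency classes if $h_1\ge65$, and $\beta=0$ otherwise. Admissible classes are nef, and they remain admissible on generically finite covers. On a prepared family they have two further properties.

**(R)** *An $s$-admissible class restricts to an $s$-admissible class on every subvariety $W'\subseteq W$.*

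The equality $F=\sum kH_k$ and the containment in the definition of a tangency class are closed conditions, so they hold at every point of $W$. At any point, a component of $F$ of multiplicity one lies in the specialization of $H_1$. Hence $h_1(W')\le h_1(W)$, and tangency classes restrict to tangency classes.

**(F)** *If $\Lambda$ is $s$-admissible and $0\le t\le s$, then $\Lambda-(s-t)D$ is $t$-admissible.*

By (7), this class is $\Lambda-(s-t)\delta\mu+(s-t)\alpha$. The class $\alpha$ is nef, and $\alpha\succeq\nu_1$ when $h_1\ge 65$.

### The deficit of a nonreduced family

**Lemma 7.** *If $W$ is prepared and $\Lambda$ is $s$-admissible, then*
$$\int_W\alpha\,e^\Lambda\le\Big(n-\frac{\delta\,m(W)}{160}\Big)\int_We^\Lambda .$$

*Proof.* Write $Z=\int_We^\Lambda$ and $m=m(W)$.

Suppose first that $m=0$. Then $\alpha=\nu$, every tangency class equals $\nu$, and $\delta\mu-\nu$ is effective. So
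$$\int\nu\,e^\Lambda\le\int\big((1-s)\nu+s\delta\mu\big)e^\Lambda\le\int\Lambda\,e^\Lambda=(\dim W)\,Z\le nZ.$$

Now let $m\ge1$. For large $k$ put
$$\tau_k=\gamma_k+\sum_{p\in\operatorname{Sing}H_k}w_p\xi_p,\qquad w_p=\frac{4c_p}{4+c_p},\quad c_p=c_p(H_k).$$

*Step 1. If $x,y\ge0$ and $\Lambda\succeq x\tau_k+y\mu_k$, then*
$$\int(x\nu_k+y\mu_k)\,e^\Lambda\le N(h_k)\,Z.\tag{9}$$

The class $x\tau_k+y\mu_k$ is pulled back under the morphism that records $H_k$, its dual and its singular points. The image has the same dimension as the family of the curves $H_k$. So Lemmas 4 and 5 give
$$\int(x\tau_k+y\mu_k)\,e^\Lambda\le\Big(N(h_k)-\frac12\sum_pc_p\Big)Z.$$
Each $\xi_p$ is pulled back from $\mathbb P^2$, so Lemma 5 also gives $\int xw_p\xi_p\,e^\Lambda\le2Z$. By (6),
$$\nu_k=\tau_k+\sum_p\frac{c_p}4\,w_p\xi_p .$$
Adding the inequalities proves (9).

*Step 2. Bounds for the classes $\nu_k$.*

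Suppose that at a general point of $W$ one curve contains a sum of other curves, all given by morphisms to projective spaces. Then its hyperplane class is $\succeq$ the sum of theirs. Indeed, after blowing up $W$, the residual curve also defines a morphism.

Apply this to (3), using Proposition 6. If $h_1\ge65$, every tangency class is $\succeq\tau_1$. For large $k\ge2$, we get $\nu\succeq\frac54\tau_k$.

If $h_1\ge65$, then (8) gives $\Lambda\succeq(1-s)\tau_1+s\delta\mu_1$. The class $\delta\mu_1-\nu_1$ is effective by (6). Hence (9) gives
$$\int\nu_1\,e^\Lambda\le N(h_1)\,Z.$$
For large $k\ge2$, (8) gives $\Lambda\succeq\frac98\tau_k$. Hence (9) gives
$$\int\nu_k\,e^\Lambda\le\tfrac89N(h_k)\,Z.$$

*Step 3. Summation.*

Put
$$f(h)=\frac{N(h)}{2h-2}=\frac h4+1+\frac1{h-1},\qquad u=d-h_1=\sum_{k\ge2}kh_k\ge m.$$
For $h\ge65$ we have $f(h)\le\frac{17}{64}h$. So the large indices $k\ge2$ contribute at most $\frac{17}{72}u\cdot\delta Z$ to $\int\alpha\,e^\Lambda$.

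The index $1$ contributes at most $f(h_1)\,\delta Z$ if it is large, and nothing otherwise. In both cases its contribution is at most $\big(f(d)-\frac u4+\frac u{64^2}\big)\delta Z$.

Since $\delta f(d)=N$ and $\frac1{72}-\frac1{64^2}>\frac1{80}$, we obtain
$$\int\alpha\,e^\Lambda\le\Big(N-\frac{\delta m}{80}\Big)Z.$$
The lemma follows, because $N\le n+\delta/160$ and $m\ge1$. ∎

### A measure of degeneracy

Let $\sigma(W)$ be the dimension of the image of $W$ in $\prod_{k\text{ small}}\mathbb P^{N(h_k)}$. Put
$$L=3N(64)+1,\qquad \Pi(W)=L\,m(W)-\sigma(W).$$
The number $\Pi(W)$ is unchanged by generically finite covers.

**Lemma 8.** *If $W$ is prepared and $W'$ is a component of $D$, then $\Pi(W')\ge\Pi(W)+1$.*

*Proof.* At a general point of $W'$, let $\overline H_k$ be the specialization of $H_k$. Let $F=\sum kH_k'$ be the decomposition by multiplicity at that point. Then
$$\sum_k\overline H_k=\sum_kH_k'+Q,$$
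where $Q$ is an effective curve of degree $j=m(W')-m(W)\ge0$.

Suppose $j=0$. Then $H_k'=\overline H_k$ for all $k$, and these curves are reduced. So $W'$ lies in no $E_k$, and must lie in some $A_k$. Hence $\sigma(W')\le\sigma(W)-1$.

Suppose $j\ge1$. A component of multiplicity $i\geq 1$ in $Q$ lies in at most $i+1$ of the $\overline H_k$ and in one of the $H_k'$. So there are at most $3j$ indices $k$ for which $\overline H_k$ or $H_k'$ has a component in $Q$. For every other index, $H_k'=\overline H_k$. Hence $\sigma(W')\le\sigma(W)+3jN(64)$, and $\Pi(W')\ge\Pi(W)+j$. ∎

## 5. The induction

Put
$$\kappa=\frac{\delta}{160L},\qquad B=Ld,\qquad g(s)=\frac{\kappa}{e^{\kappa s}-1}.$$
Every family satisfies $\Pi(W)\le B$ and $\kappa\,\Pi(W)\le\delta\,m(W)/160\le n$.

**Proposition 9.** *Let $W$ be a family, let $0<s\le\frac1{10}$, and let $\Lambda$ be $s$-admissible. Then*
$$\int_W\delta\mu\,e^\Lambda\le\Big(n-\kappa\,\Pi(W)+\big(B-\Pi(W)\big)g(s)\Big)\int_We^\Lambda .$$

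*Proof.* Put $\theta=n-\kappa\Pi(W)\ge0$ and $r=B-\Pi(W)\ge0$. We argue by induction on $\dim W$. In dimension $0$ the left side vanishes, so the inequality holds.

In general we may assume that $W$ is prepared. For $0\le t\le s$ put
$$\Lambda_t=\Lambda-(s-t)D,\qquad Z(t)=\int_We^{\Lambda_t},\qquad Y(t)=\int_W\delta\mu\,e^{\Lambda_t}.$$
The functions $Y$ and $Z$ are polynomials in $t$. By (F), the class $\Lambda_t$ is $t$-admissible.

Write the cycle of $D$ as $\sum a_iW_i$, with $a_i>0$. Then
$$Z'(t)=\sum_ia_i\int_{W_i}e^{\Lambda_t},\qquad Y'(t)=\sum_ia_i\int_{W_i}\delta\mu\,e^{\Lambda_t}.$$
By (R), the induction hypothesis applies to each $W_i$. Together with Lemma 8, it gives, for $t>0$,
$$Y'-\theta Z'\le\big(-\kappa+(r-1)g(t)\big)Z'.\tag{10}$$
By (7) and Lemma 7,
$$Y-\theta Z\le Y-\int_W\alpha\,e^{\Lambda_t}=Z'.\tag{11}$$

Consider the function
$$\psi(t)=(e^{\kappa t}-1)(Y-\theta Z)-r\kappa Z.$$
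Using (10) and (11), we find
$$\begin{aligned}\psi'&=\kappa e^{\kappa t}(Y-\theta Z)+(e^{\kappa t}-1)(Y'-\theta Z')-r\kappa Z'\\&\le\big(\kappa e^{\kappa t}-\kappa(e^{\kappa t}-1)+(r-1)\kappa-r\kappa\big)Z'=0 .\end{aligned}$$
Also $\psi(0)=-r\kappa Z(0)\le0$, since $\Lambda_0$ is nef. Therefore $\psi(s)\le0$, which is the assertion. ∎

### Proof of Theorem 3

Put
$$x_a=\frac{\mu^a\nu^{n-a}\cdot\widetilde V}{\delta^{n-a}\deg V},\qquad\text{so that}\qquad P(s)=\sum_a\binom na s^a(1-s)^{n-a}x_a.\tag{12}$$
On $\widetilde V$ the class $\delta\mu-\nu$ is effective, and $\mu,\nu$ are nef. Hence
$$0\le x_0\le x_1\le\dots\le x_n=1 .$$
This gives both upper bounds, and shows that $P(s)>0$ for $s>0$.

Take $W=\widetilde V$ and $\Lambda=(1-s)\nu+s\delta\mu$, with $0<s\le\frac1{10}$. Then $\Pi(W)=0$, and $\Lambda$ is $s$-admissible with $\beta=\nu$. Since $\int\Lambda e^\Lambda=n\int e^\Lambda$ and $\delta\mu-\Lambda=(1-s)(\delta\mu-\nu)$, Proposition 9 says that
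$$(1-s)P'(s)\le B\,g(s)\,P(s).$$
The function $\log P$ is concave. So for all $0<s\le1$,
$$(\log P)'(s)\le(\log P)'(s/10)\le\tfrac{10}9\,B\,g(s/10).$$
Now $g(t)$ is the derivative of $\log(1-e^{-\kappa t})$, and $P(1)=1$. Integrating from $s$ to $1$ gives
$$P(s)\ge\big(1-e^{-\kappa s/10}\big)^{12B}.$$
This is the first assertion. By Bernoulli's inequality it implies
$$P(s)\ge1-Cd\,e^{-cds}.\tag{13}$$

For the second assertion take $s=a/(2n)$, and let $J$ be a binomial random variable with parameters $n,s$. Chernoff's bound gives $\Pr(J>a)\le e^{-a/6}$. By (12) and the monotonicity of the $x_a$,
$$P(s)\le x_a+e^{-a/6}.$$
Since $n\le d^2$, we have $ds\ge a/(2d)$. So (13) gives $x_a\ge1-Cd\,e^{-ca/d}$. ∎

## 6. Proofs of Theorems 1 and 2

We may assume $d\ge65$. For smaller $d$ the upper bounds follow from (1), and the lower bounds hold after enlarging $C$. For Theorem 2(b) this uses $T_d(a,b)\ge1$, which holds because $\mu$ and $\nu$ are nef and big.

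We apply Theorem 3 with $V=\mathbb P^N$, so that $n=N$ and $x_a=T_d(a,b)/\delta^b$.

### Theorem 2(a) and the inequality in Theorem 1

Theorem 2(a) is the second assertion of Theorem 3. By (2),
$$S_{d,q}=\big(q(q+2d-3)\big)^N\,P(s),\qquad s=\frac{q-1}{q-1+\delta}.$$
Here $ds\ge\frac13\min(d,q-1)$. So (13) gives the inequality in Theorem 1.

### Theorem 2(b)

Let $\Gamma$ be a smooth connected projective curve mapping to $X_d$, such that the general plane curve in the family is smooth. We claim that
$$(2d-3)\,\nu\cdot\Gamma\ge(d-1)(d-3)\,\mu\cdot\Gamma.\tag{14}$$

Take a smooth projective model of the total space of the family on which the map to the point–line flag variety is a morphism. Let $\eta,\eta'$ be the pullbacks of the hyperplane classes of the plane and of the dual plane. Then $\eta^2=\mu\cdot\Gamma$ and $\eta'^2=\nu\cdot\Gamma$. The standard relation on the flag variety gives $\eta\eta'=\eta^2+\eta'^2$.

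The class $\eta'-(d-1)\eta$ has degree $0$ on the fibres over $\Gamma$. By the Hodge index theorem its square is at most $0$. Expanding the square gives (14).

An intersection of $N-1$ general members of $|\nu|$ is a curve, and each of its components meets the locus of smooth plane curves. Applying (14) to their normalizations gives
$$\frac{x_1}{x_0}\le\frac{2(2d-3)}{d-3}\le5 .$$
By log-concavity, $x_a\le5^ax_0$. So (12) gives $P(s)\le(1+4s)^Nx_0$. Take $s=1/d$ and use Theorem 3:
$$x_0\ge e^{-4N/d}\,(1-e^{-c})^{Cd}\ge e^{-C'd}$$
for an absolute constant $C'$. Log-concavity and $x_N=1$ now give
$$x_a\ge x_0^{\,b/N}\ge e^{-2C'b/d}.$$

### Theorem 2(c) and the formula for $S_{d,d}$

In both statements we have already shown that the relative error is at most $e^{-\Omega(d)}$. It remains to bound it from below.

The curves containing a fixed double line form a linear subspace of codimension $2d+1$ in $\mathbb P^N$. On a blow-up of $X_d$, projection from this subspace defines a nef class $\mu'$. The number $\mu'^{\,j}\mu^{N-j}$ is $1$ for $j\le2d$, and $0$ otherwise.

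The coefficients of $\Delta$ vanish on the subspace, so $(\delta-1)\mu+\mu'-\nu$ is effective. Replacing $\nu$ by $(\delta-1)\mu+\mu'$ in a product of nef classes can therefore only increase the product. Writing $J_{M,p}$ for a binomial random variable with parameters $M,p$, we obtain
$$1-x_a\ge\Pr\big(J_{b,\,1/\delta}>2d\big),\qquad 1-P(s)\ge\Pr\big(J_{N,\,(1-s)/\delta}>2d\big).$$

For $S_{d,d}$ we have $s=1/3$, and in Theorem 2(c) we have $b\ge\varepsilon N$. In both cases $M\le N$, $p\le1/\delta$, and $Mp$ is at least a fixed positive multiple of $d$. Hence, for large $d$,
$$\Pr\big(J_{M,p}=2d+1\big)\ge\Big(\frac{Mp}{2d+1}\Big)^{2d+1}\Big(1-\frac1\delta\Big)^N\geq e^{-O(d)} .$$
This completes the proofs of Theorems 1 and 2. ∎

## References

[A1] P. Aluffi, *The enumerative geometry of plane cubics I: smooth cubics*, Trans. Amer. Math. Soc. 317 (1990).

[A2] P. Aluffi, *Two characteristic numbers for smooth plane curves of any degree*, Trans. Amer. Math. Soc. 329 (1992).

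[AC] E. Arbarello and M. Cornalba, *Su una congettura di Petri*, Comment. Math. Helv. 56 (1981).

[DS] T. Dedieu and E. Sernesi, *Equigeneric and equisingular families of curves on surfaces*, arXiv:1410.4221.

[E] E. Esteves, *Limits of Cartier divisors*, J. Pure Appl. Algebra 214 (2010).

[EMS] E. Esteves, N. Medeiros and W. Sousa, *Limits of dual curves via foliations*, arXiv:1909.08647.

[FH] P. Feller and D. Hubbard, *Braids with as many full twists as strands realize the braid index*, arXiv:1708.04998.

[FKM] W. Fulton, S. Kleiman and R. MacPherson, *About the enumeration of contacts*, Lecture Notes in Math. 997, Springer, 1983.

[vG] L. van Gastel, *Characteristic numbers of plane curves: an excess intersection theoretical approach*, Contemp. Math. 123, Amer. Math. Soc., 1991.

[K1] S. Kleiman, *Chasles's enumerative theory of conics: a historical introduction*, MAA Stud. Math. 20, 1980.

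[K2] S. Kleiman, *About the conormal scheme*, Lecture Notes in Math. 1092, Springer, 1984.

[KS] S. Kleiman and R. Speiser, *Enumerative geometry of nonsingular plane cubics*, Contemp. Math. 116, Amer. Math. Soc., 1991.

[L] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[M] A. Malyutin, *Twist number of (closed) braids*, St. Petersburg Math. J. 16 (2005).

[V] R. Vakil, *The characteristic numbers of quartic plane curves*, Canad. J. Math. 51 (1999); arXiv:math/9812018.

[Z] H. G. Zeuthen, *Almindelige Egenskaber ved Systemer af plane Kurver*, Kongelige Danske Videnskabernes Selskabs Skrifter, 1873.
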